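# The Turing degrees of never continuously random reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Reimann proved that every $n$-REA degree and every degree with a self-modulus contains a real that is random for no continuous measure (an NCR real). We replace their sufficient condition by a necessary and sufficient one. We show that it covers degrees missed by the earlier criteria, and that these degrees are unbounded in the hyperarithmetic hierarchy. We also show that its logical complexity is optimal: although every degree below $\mathbf 0'$ contains an NCR real, containing one is a $\Pi^1_1$-complete property of degrees below $\mathbf 0''$. In particular, $\mathrm{NCR}\cap\Delta^0_3$ is not arithmetic.

## 1. Introduction

A real $X\in2^\omega$ is *NCR* if it is not Martin-Löf random for any continuous probability measure, relative to any representation of that measure. An *NCR degree* is a Turing degree that contains an NCR real. A degree is *completely NCR* if all its members are NCR.

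A function $g$ is a *majorant* of $f$ if $g(n)\ge f(n)$ for all $n$. A *self-modulus* of $A$ is a function $f\le_T A$ all of whose majorants compute $A$. A real is *hyperimmune-free* if every function it computes has a computable majorant. It is *ranked* if it belongs to a countable $\Pi^0_1$ class.

### Previous results

Reimann and Slaman [RS] proved that NCR is a $\Pi^1_1$ set of hyperarithmetic reals. The best general sufficient conditions I know for a degree $\mathbf a$ to be an NCR degree are the following.

- **(K1)** $\mathbf a$ contains a ranked real (Kjos-Hanssen and Montalbán; see [RS]).
- **(K2)** $\mathbf a$ has a self-modulus (Li and Reimann [LR]). By results of Groszek and Slaman [GS], this covers all $\Delta^0_2$ degrees and all $\alpha$-REA degrees.
- **(K3)** $\mathbf a$ is r.e. in and above an NCR degree. This combines [LR, §3] with the collapse of the hierarchy of levels of NCR in Li's thesis [L], which I cite as reported in [LR].

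Every degree below an incomplete r.e. degree is completely NCR [BGMS]. Downey [D] constructed a nonzero hyperimmune-free degree all of whose members are ranked. With (K1), his example already answers two questions of [LR]: an NCR degree need not have a self-modulus, and a completely NCR degree need not lie below an r.e. degree. I do not claim those two answers as new.

Reimann and Slaman showed that $\mathrm{NCR}\cap\Delta^0_2$ is arithmetic (see [MS]). Whether this persists higher in the arithmetic hierarchy is left open at the end of [LR].

### New results

**Definition.** A function $f$ is a *weak modulus* of $A$ if, for every strictly increasing majorant $g$ of $f$, there is a partial $g$-computable function $\psi$ such that
$$\psi(n)=A\restriction g(n)\quad\text{for infinitely many }n.$$
If also $f\le_T A$, then $f$ is a *weak self-modulus* of $A$.

Replacing "infinitely many" by "all" gives exactly the notion of a self-modulus. The weaker notion turns the Li–Reimann theorem into an equivalence.

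**Theorem 1.** The degree of $A$ contains an NCR real if and only if $A$ has a weak self-modulus.

The REA half of their theorem extends as follows.

**Theorem 2.** Let $\mathcal R\subseteq2^\omega\times2^\omega$ be $\Pi^0_2$, and suppose every section $\{V:(U,V)\in\mathcal R\}$ is countable. If $A$ has NCR degree and $(A,B)\in\mathcal R$, then $A\oplus B$ has NCR degree. In particular, for every computable ordinal $\alpha$, every degree that is $\alpha$-REA relative to an NCR degree is an NCR degree.

The next theorem produces NCR degrees beyond the reach of (K1)–(K3).

**Theorem 3.** A degree $\mathbf c\ge\mathbf0''$ is an NCR degree if and only if $\mathbf c=\mathbf a''$ for a completely NCR degree $\mathbf a$. Moreover, $\mathbf a$ can be chosen so that:

1. $\mathbf a$ is hyperimmune-free and $\mathbf a\vee\mathbf 0''=\mathbf c$;
2. $\mathbf a$ contains no ranked real, has no self-modulus, and is not r.e. in any strictly smaller degree.

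Taking $\mathbf c=\mathbf0''$ gives such a degree below $\mathbf0''$. Taking $\mathbf c=\mathbf0^{(\alpha+3)}$ gives one that is not below $\mathbf0^{(\alpha)}$.

The last theorem shows that the universal function quantifier in Theorem 1 cannot be removed.

**Theorem 4.** From an index of a nonempty computable tree $T\subseteq\omega^{<\omega}$ one can compute a $\emptyset''$-index of a hyperimmune-free real $X_T$ such that:

1. if $T$ is well-founded, the degree of $X_T$ is completely NCR;
2. if $T$ is ill-founded, the degree of $X_T$ contains no NCR real.

**Corollary 5.**

(a) Each of the following properties of a real $\Phi_e^{\emptyset''}$ has a $\Pi^1_1$-complete index set: being NCR, having NCR degree, and having completely NCR degree. So none of them is equivalent on $\Delta^0_3$ to a lightface $\Sigma^1_1$ condition.

(b) For $n\ge3$, the set $\mathrm{NCR}\cap\Delta^0_n$ is not arithmetic, or even lightface $\Delta^1_1$.

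(c) For every $\Pi^1_1$-norm $\varphi$ on NCR and every $Y\in\mathrm{NCR}$, there is an NCR real $X\le_T\emptyset''$ with $\varphi(X)>\varphi(Y)$.

Part (b) answers the closing question of [LR]. (The arXiv text prints $\Delta^0_2$ in that question, just after stating that this case is known. A higher level is evidently meant.) Part (c) bears on Reimann and Slaman's problem of relating norms on NCR to the hyperarithmetic hierarchy [MS]: no norm is bounded even on the $\Delta^0_3$ level.

## 2. Complex reals

We identify reals with subsets of $\omega$. "Increasing" means strictly increasing. Finite objects are coded by numbers, and the code of a string is at least its length. We write $K^Z$ for prefix-free complexity relative to $Z$.

A real $X$ is *$Z$-complex* if there is a $Z$-computable function $w$, called a *witness*, such that $K^Z(X\restriction m)\ge n$ whenever $m\ge w(n)$. We use the following theorem throughout.

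**Theorem (Simpson and Stephan [SS]).** A real is random for some continuous probability measure if and only if it is $Z$-complex for some $Z$.

The next lemma collects variants of standard facts from [KMS]. Part (d) is an effective strong measure zero property; see [HK, R] for related results.

**Lemma 2.1.**

(a) Suppose $Y\le_T X\oplus Z$, with the use on $X$ bounded by a $Z$-computable function. If $Y$ is $Z$-complex, so is $X$.

(b) Let $X$ be $Z$-complex and let $\Psi$ be partial $Z$-computable. There is a $Z$-computable $b$, with $b(a)>a$, such that $\Psi(a,b(a))=X\restriction b(a)$ holds for no $a$.

(c) Let $X$ be $Z$-complex and let $\theta$ be partial computable and $\{0,1\}$-valued. Then
$$S=\{t:\theta(t)\uparrow\text{ or }\theta(t)\ne X(t)\}$$
is infinite, and $Z$ computes a majorant of its increasing enumeration.

(d) If $X$ is not $Z$-complex and $g\le_T Z$ is increasing, there is a partial $Z$-computable $\psi$ with $\psi(n)=X\restriction g(n)$ for infinitely many $n$.

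*Proof.* (a) Let $u\le_T Z$ be increasing and such that $Y\restriction l$ is computed from $Z$ and $X\restriction u(l)$. For some constant $c$ we have $K^Z(X\restriction m)\ge K^Z(Y\restriction l)-c$, where $l$ is largest with $u(l)\le m$. If $w$ is a witness for $Y$, then $n\mapsto u(w(n+c))$ is a witness for $X$.

(b) Let $w$ be an increasing witness. There is a constant $c$ such that
$$K^Z(\Psi(a,w(r)))\le2\log(a+2)+2\log(r+2)+c$$
whenever $\Psi(a,w(r))$ is defined. Compute an $r>a$ that exceeds the right side, and put $b(a)=w(r)$.

(c) Apply (b) to $\Psi(\sigma,m)=\sigma\,\theta(|\sigma|)\cdots\theta(m-1)$. Put $q(l)=\max\{b(\sigma):|\sigma|=l\}$. Taking $\sigma=X\restriction l$ shows that $S$ meets every interval $[l,q(l))$. Iterating $q$ gives the majorant.

(d) Number the programs of the universal machine with oracle $Z$ so that those of length less than $n$ have numbers less than $2^n$. Let $\psi(i)$ be the first $g(i)$ bits of the output of program $i$, if these exist.

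For infinitely many $n$ there is $m\ge g(2^n)$ with $K^Z(X\restriction m)<n$. Otherwise $n\mapsto g(2^{\max(n,n_0)})$ would be a witness for some $n_0$. A shortest program for such an $X\restriction m$ has a number $i<2^n$, so $\psi(i)=X\restriction g(i)$. The lengths $m$ are unbounded, so infinitely many $i$ occur. ∎

**Lemma 2.2.** A hyperimmune-free degree that contains an NCR real is completely NCR.

*Proof.* If $Y\le_T X$ and $X$ is hyperimmune-free, the use of the reduction has a computable majorant. Apply Lemma 2.1(a). ∎

**Lemma 2.3.** For every function $f\le_T A$ there is an increasing majorant $F\equiv_T A$ of $f$ such that the computation of $F(0),\dots,F(n)$ from $A$ uses only $A\restriction F(n)$.

*Proof.* Let $F(n)$ be the least number congruent to $A(n)$ modulo 2 that exceeds $n$, $f(n)$, all earlier values of $F$, and all oracle queries made in computing $f(0),\dots,f(n)$. ∎

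## 3. Proofs of Theorems 1 and 2

**Lemma 3.1.** A function $f$ is a weak modulus of $A$ if and only if $A$ is not $Z$-complex for any $Z$ that computes a majorant of $f$.

*Proof.* Suppose $Z$ computes a majorant of $f$, and $A$ is $Z$-complex with witness $w$. Choose an increasing $g\le_T Z$ that majorizes both $f$ and $w$. Then $K^Z(A\restriction g(n))\ge n$ for all $n$. Every partial $g$-computable $\psi$ satisfies $K^Z(\psi(n))\le2\log(n+2)+O(1)$ on its domain. So $f$ is not a weak modulus.

For the converse, apply Lemma 2.1(d) with $Z=g$ to each increasing majorant $g$ of $f$. ∎

**Proof of Theorem 1.** Suppose $X\equiv_T A$ is NCR. Let $u$ be the use function of a computation of $A$ from $X$. Then $u\le_T A$. If $Z$ computed a majorant of $u$ and $A$ were $Z$-complex, then $X$ would be $Z$-complex by Lemma 2.1(a). By Lemma 3.1, $u$ is a weak self-modulus of $A$.

For the converse we use sparse coding, as in [LR, §4]. Let $f$ be a weak self-modulus of $A$. Take $F$ from Lemma 2.3 and let $X$ be its range, so that $X\equiv_T A$.

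Suppose $X$ is $Z$-complex. By Lemma 2.1(c) with $\theta=0$, the oracle $Z$ computes a majorant $h$ of $F$, and hence of $f$. The string $X\restriction n$ is determined by $F(0),\dots,F(n)$, so it is computed from $A\restriction h(n)$. By Lemma 2.1(a), $A$ is $Z$-complex. This contradicts Lemma 3.1, so $X$ is NCR. ∎

**Proof of Theorem 2.** Let $X\equiv_T A$ be NCR, with $A=\Phi^X$. The relation
$$\mathcal S=\{(U,V):\Phi^U\text{ is a real and }(\Phi^U,V)\in\mathcal R\}$$
is $\Pi^0_2$ and has countable sections. Write it as $\forall n\,\exists s\,R(n,U\restriction s,V\restriction s)$ with $R$ computable.

For $(U,V)\in\mathcal S$, let $s_n$ be the least $s$ that works for $n$. Let $y_n$ be the code of $V\restriction\max(n,s_0,\dots,s_n)$, and put
$$Y_{U,V}=0^{y_0}1\,0^{y_1}1\cdots.$$

Using $U$, one can decide whether a finite sequence $y_0,\dots,y_n$ obeys this definition so far. It must code compatible strings that exhibit the required least values $s_i$ and have the required lengths. Let $Q$ be the set of pairs $(U,Y)$ such that every initial segment of $Y$ of the form $0^{y_0}1\cdots0^{y_n}1$ passes this check. Then $Q$ is a $\Pi^0_1$ class. Its section at $U$ consists of the reals $Y_{U,V}$ and some finite sets, so it is countable.

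Put $Y=Y_{X,B}$. Then $X\oplus Y\equiv_T A\oplus B$, and we show that $X\oplus Y$ is NCR. Identify joins with pairs, and let $\mu$ be a continuous measure with representation $Z$. Write $Q=\bigcap_lQ_l$ for a computable decreasing sequence of clopen sets.

For each $U$, the sets $Q_l\cap([U\restriction l]\times2^\omega)$ decrease to a countable set, which is $\mu$-null. By compactness, for each $n$ all sufficiently large $l$ satisfy
$$\mu\big(Q_l\cap([\sigma]\times2^\omega)\big)<2^{-n}\quad\text{for all }\sigma\in2^l.$$
This condition is r.e. in $Z$. So $Z$ computes an increasing $g$ such that it holds for $l=g(n)$.

Since $X$ is not $Z$-complex, Lemma 2.1(d) gives a function $\psi$ for $X$ and $g$. Let $W_n=Q_{g(n)}\cap([\psi(n)]\times2^\omega)$ if $\psi(n)$ converges to a string of length $g(n)$, and let $W_n=\emptyset$ otherwise. The sets $W_n$ form a Solovay test for $\mu$ relative to $Z$, and $(X,Y)$ lies in infinitely many of them. So $X\oplus Y$ is NCR.

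Finally, an $\alpha$-REA hierarchy $H$ over $U$ is defined along a computable well-order by equations $H_a=W_{e(a)}^{U\oplus H_{<a}}$, with $e$ computable. These form a $\Pi^0_2$ condition on $(U,H)$ with exactly one solution $H$ for each $U$. ∎

## 4. Proof of Theorem 3

If $\mathbf a$ is an NCR degree, so is $\mathbf a''$ by Theorem 2. For the other direction we work inside the following class.

**Lemma 4.1.** There is a nonempty $\Pi^0_1$ class $P$ with no computable member such that, whenever a member of $P$ is $Z$-complex, $Z\ge_T\emptyset'$.

*Proof.* Let $k_0,k_1,\dots$ be a computable one-to-one enumeration of $\emptyset'$. Let $M=\{s:\exists t>s\ (k_t<k_s)\}$ be Dekker's deficiency set. It is r.e., and its complement is an infinite set $t_0<t_1<\cdots$. Since $k_{t_n}\ge n$, no number below $n$ is enumerated after stage $t_n$. So every majorant of $n\mapsto t_n$ computes $\emptyset'$. In particular, $M$ is not computable.

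Define a partial computable $\theta:M\to\{0,1\}$ as follows. When $s$ enters $M$ at stage $t$, look for the least unmarked $e\le t$ such that $\Phi_e(s)$ has converged by stage $t$. If there is one, mark it and make $\theta(s)\ne\Phi_e(s)$. Otherwise put $\theta(s)=0$.

If $\Phi_e$ is total, then infinitely many $s$ enter $M$ after $\Phi_e(s)$ converges, since $M$ is not computable. So $e$ is eventually marked. Hence the class $P$ of reals extending $\theta$ has no computable member. For $X\in P$, the set $S$ of Lemma 2.1(c) is the complement of $M$, which gives the last assertion. ∎

Let $C$ be an NCR real of degree $\mathbf c\ge\mathbf0''$. Let $f$ be a self-modulus of $\emptyset''$, such as the sum of the settling functions of $\emptyset'$ and of $\emptyset''$ relative to $\emptyset'$. Apply Lemma 2.3 to $f$ and $C$ to obtain $F$.

**Construction.** We combine the proof of the hyperimmune-free basis theorem [JS] with a coding of $F$. Start with $P_0=P$. Given a nonempty $\Pi^0_1$ class $P_n\subseteq P$, take two steps.

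1. Ask whether $\{Y\in P_n:\Phi_n^Y(x)\uparrow\}$ is nonempty for some $x$. If so, put $\varepsilon_n=1$ and let $Q_n$ be this class for the least such $x$. Otherwise put $\varepsilon_n=0$ and $Q_n=P_n$.
2. Let $L_n$ be the leftmost member of $Q_n$. It is not computable, so it is not isolated in $Q_n$. Hence there are infinitely many positions $d_0<d_1<\cdots$ such that $L_n(d_i)=0$ and $Q_n$ meets $[(L_n\restriction d_i)1]$. Put
$$P_{n+1}=Q_n\cap[(L_n\restriction d_{F(n)})1].$$

Since $d_{F(n)}\ge F(n)\ge n$, the intersection $\bigcap_nP_n$ consists of a single real $X$, and
$$X\restriction F(n)=L_n\restriction F(n).\tag{1}$$
Let $\mathbf a$ be the degree of $X$.

From an index of $P_n$, the oracle $\emptyset''$ computes $\varepsilon_n$. From that index together with $\varepsilon_n$, the oracle $\emptyset'$ computes an index of $Q_n$, the real $L_n$, and the sequence $(d_i)$.

**Proof of (1) in Theorem 3, and of $\mathbf a''=\mathbf c$.** The function $\Phi_n^X$ is total exactly when $\varepsilon_n=0$. In that case $\Phi_n$ is total on $P_n$, and compactness gives a computable majorant of $\Phi_n^X$. So $X$ is hyperimmune-free.

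The real $C$ computes the sequence $(\varepsilon_n)$, so $X''\le_T C$. Conversely, $X\oplus\emptyset''$ recovers the construction inductively, reading $F(n)$ from the position at which $X$ leaves $L_n$. Thus $C\le_T X\oplus\emptyset''\le_T X''\le_T C$.

**The degree $\mathbf a$ is completely NCR.** Suppose $X$ is $Z$-complex. By Lemma 4.1, $Z\ge_T\emptyset'$.

For a tuple $a=(\eta_0,\dots,\eta_n,x_0,\dots,x_{n-1})$, define $\Psi(a,m)$ as follows. Run the construction with $\eta_i$ in place of $\varepsilon_i$ and $x_i$ in place of $F(i)$, and output $L_n\restriction m$. The function $\Psi$ is partial $\emptyset'$-computable, hence partial $Z$-computable. Take $b$ from Lemma 2.1(b).

For the true tuple $a$ at step $n$ we have $L_n\restriction b(a)\ne X\restriction b(a)$. By (1), $b(a)>F(n)$. It follows by induction that the $Z$-computable function
$$h(n)=\max\{b(\eta_0,\dots,\eta_n,x_0,\dots,x_{n-1}):\eta_i\in\{0,1\},\ x_i\le h(i)\}$$
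majorizes $F$. Hence $Z\ge_T\emptyset''$.

The string $X\restriction n$ is computed from $\emptyset''$ and $F(0),\dots,F(n)$, and therefore from $Z$ and $C\restriction h(n)$. By Lemma 2.1(a), $C$ is $Z$-complex, a contradiction. So $X$ is NCR, and Lemma 2.2 applies.

**Proof of (2) in Theorem 3.** Suppose $Y\equiv_T X$ belongs to a countable $\Pi^0_1$ class $Q$. Since $Y$ is hyperimmune-free, $X=\Theta(Y)$ for a total computable map $\Theta:2^\omega\to2^\omega$. Then $P\cap\Theta(Q)$ is a nonempty countable $\Pi^0_1$ class. It has an isolated, hence computable, member. This contradicts the choice of $P$.

A self-modulus of $X$ would have a computable majorant, making $X$ computable. This is impossible since $X\in P$.

Finally, suppose a member $Y$ of $\mathbf a$ is r.e. in some $A\le_T Y$. The settling function of the enumeration is $Y$-computable, so it has a computable majorant. Hence $Y\le_T A$. ∎

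## 5. Proof of Theorem 4

Fix $T$. We build a $\Pi^0_1$ class and a hyperimmune-free member $X\le_T\emptyset''$ of it. If $T$ is well-founded, the class will be countable. If $T$ has an infinite path, the path will yield an infinite set $G=\{g(0)<g(1)<\cdots\}$ such that
$$X(g(n))\ne\Phi_n^G(n)\quad\text{whenever }\Phi^G_n(n)\downarrow.\tag{2}$$
This will make $X$ complex relative to $G$.

The difficulty is that $\emptyset''$ cannot find a path through $T$. So $X(g(n))$ must be chosen when only a finite part of $G$ is known. Sections 5.1 and 5.2 show how to predict $\Phi_n^G(n)$ from that finite part.

### 5.1. Families of finite sets

Write $\#\gamma$ for the code of $\gamma\in T$. For finite sets, $B<C$ means that every element of $B$ is below every element of $C$. For a family $\mathcal F$, let $\mathcal F^m$ consist of the unions of at most $m$ members of $\mathcal F$.

The following definition is modelled on the Schreier families [AA]. For $\gamma\in T$, a finite set $B$ belongs to $\mathcal F_\gamma$ if either $|B|\le1$, or
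$$B\in\mathcal F_\delta^{\min B}\text{ for some immediate successor }\delta\in T\text{ of }\gamma\text{ with }\#\delta\le\min B.$$

This recursion terminates even if $T$ is ill-founded, because the recursive calls involve subsets of $B$ and ever longer nodes with codes at most $\max B$. So the families are uniformly decidable. Induction along the same recursion shows that they are closed under subsets, since passing to a nonempty subset cannot lower the minimum.

**Lemma 5.1.** If $T$ is well-founded, then for all $\gamma$ and $m$, no infinite set has all its finite subsets in $\mathcal F_\gamma^m$.

*Proof.* Suppose some infinite set does. By König's lemma it can be split into $m$ pieces, each having all its finite subsets in $\mathcal F_\gamma$. Let $H$ be an infinite piece.

Each finite initial segment of $H$ with at least two elements lies in $\mathcal F_\delta^{\min H}$ for one of finitely many immediate successors $\delta$ of $\gamma$. Some $\delta$ occurs infinitely often. Then all finite subsets of $H$ lie in $\mathcal F_\delta^{\min H}$. Repeating the argument gives an infinite path through $T$. ∎

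### 5.2. Commitments

Let $E<B$ be finite sets with $B\neq\emptyset$. The *pattern* $\pi(E,B)$ is the following partial function from $\{0,\dots,|E|-1\}$ to $\{0,1\}$. Its value at $n$ is $i$ if $\Phi_n^{E\cup B}(n)$ outputs $i$ within $\max B$ steps, with all queries at most $\max B$. If $B<C$, then $\pi(E,B)\subseteq\pi(E,B\cup C)$.

A *commitment* is a tuple $c=(E,\gamma,m,v,k)$ in which:

- $E$ is a finite set, $\gamma\in T$, and $m\ge1$;
- $v$ is a partial function from $\{0,\dots,|E|-1\}$ to $\{0,1\}$;
- $k$ exceeds $m$, $\#\gamma$, and every element of $E$.

A *$c$-block* is a nonempty $B\in\mathcal F_\gamma^m$ with $\min B\ge k$ and $\pi(E,B)=v$. A set $D\subseteq\omega$ is:

- *rich for $c$* if it includes $c$-blocks with arbitrarily large minimum;
- *stable for $c$* if $\pi(E,B\cup C)=v$ whenever $B$ is a $c$-block, $C\in\mathcal F_\gamma$, $B<C$, and $B\cup C\subseteq D$.

**Lemma 5.2.** Let $D$ be infinite, $E$ finite, and $\gamma\in T$. Uniformly from $D''$, one can compute a commitment $c(D,E,\gamma)=(E,\gamma,m,v,k)$ for which $D$ is both rich and stable.

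*Proof.* Let $V_m$ be the set of patterns that equal $\pi(E,B)$ for sets $B\subseteq D$ in $\mathcal F_\gamma^m$ with arbitrarily large minimum. Membership in $V_m$ is $\Pi^0_2(D)$. There are finitely many patterns, and singletons belong to $\mathcal F_\gamma$. Hence $\emptyset\ne V_1\subseteq V_2\subseteq\cdots$.

Find the least $m\ge 1$ with $V_m=V_{m+1}$. Let $v$ be the first member of $V_m$ that is maximal under inclusion. Then find the least $k$, large enough for the definition of a commitment, such that
$$\pi(E,B)\in V_{m+1}\quad\text{for all nonempty }B\subseteq D\text{ in }\mathcal F_\gamma^{m+1}\text{ with }\min B\ge k.$$
Such a $k$ exists because there are finitely many patterns. Given $V_{m+1}$, the condition on $k$ is $\Pi^0_1(D)$.

Richness holds because $v\in V_m$. For $B$ and $C$ as in the definition of stability, $\pi(E,B\cup C)$ belongs to $V_{m+1}=V_m$ and extends $v$. By maximality it equals $v$. ∎

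This algorithm accesses $D$ only through questions of the form $\forall x\,\exists y\,R(x,D\restriction y)$, with $R$ computable. A *transcript for $(E,\gamma)$* is the code of a complete halting run of the algorithm, with arbitrary answers to these questions, whose output is a commitment $(E,\gamma,\dots)$. In a transcript, each negative answer is accompanied by a number $x$. Being a transcript is decidable.

A transcript is *correct for $D$* if all its answers are true and each accompanying $x$ is the least counterexample to its question. Correctness is uniformly $\Pi^0_2(D)$. If $D$ is infinite, exactly one transcript for $(E,\gamma)$ is correct, and its output is $c(D,E,\gamma)$.

### 5.3. The construction

We describe a computable tree of procedures, called *strategies*. The idea of obtaining a hyperimmune-free point in a countable class by a computable approximation comes from [D].

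**Calls.** A strategy $\alpha$ is called at some set $D_\alpha$ of stages. When called at stage $s$, it receives a nonempty set $I_{\alpha,s}$ of strings of length $s$. It returns a nonempty set of strings of length $s+1$, each extending an input string. Every caller obeys the following rule.

> $(*)$ The first input to a strategy is a single string. Each later input consists of exactly one extension of each string in that strategy's previous output.

The root is called at every stage, first with the empty string and afterwards with its previous output. Every other strategy is created and called only by its parent. A strategy works in phases, and a change of phase takes effect at its next call.

**Lists.** Each strategy has a finite list of commitments and a finite list of *claims*. A claim has the form "the transcript $j$ is correct for $D_\beta$", where $\beta$ is a proper ancestor. We write it as $\forall x\,\exists y\,R(x,D_\beta\restriction y)$. A child inherits both lists from its parent, with entries appended only where stated.

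The root has no claims and one commitment,
$$c_0=(\emptyset,\langle\rangle,1,\emptyset,\#\langle\rangle+2).$$

**Checking phase.** A strategy of depth $d$ begins by extending its single string by 0 at each call. This phase ends after the first call, say at stage $s$, at which every claim on its list satisfies
$$\forall x\le d\ \exists y\le s\ R(x,D_\beta\restriction y).$$

The strategy then starts its task. It is an *extension strategy for $(c,\delta)$* if:

- $d=2\langle i,\#\delta,r\rangle+1$ for some $i$ and $r$;
- its list has an $i$-th commitment $c=(E,\gamma,m,v,k)$; and
- $\delta\in T$ is an immediate successor of $\gamma$.

Otherwise it is a *totality strategy for $e=\lfloor d/2\rfloor$*.

**A totality strategy for $e$.** The strategy creates a *main child* and performs rounds $n=0,1,2,\dots$. Round $n$ has two phases.

1. *Passing phase.* At each call, give the entire input to the main child and return its output. End the phase once its set of stages includes a $c$-block for every commitment $c$ on the list.

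2. *Search phase.* Let $\lambda_1,\dots,\lambda_p$ be the strings returned at the end of the passing phase. Treat them one at a time.

   To treat $\lambda_i$, create a new child, called a *helper*. At each call, give the helper the input strings that extend $\lambda_i$. Return its output together with the other input strings, each extended by 0.

   If at stage $s$ the helper's output contains a string $\sigma$ such that $\Phi_e^\sigma(n)$ converges within $s$ steps, keep only the least such $\sigma$ from that output. Never call this helper again, and move on to $\lambda_{i+1}$.

At the end of a search phase exactly one extension of each $\lambda_i$ remains. So the next call to the main child obeys $(*)$.

**An extension strategy $\alpha$ for $(c,\delta)$.** Write $c=(E,\gamma,m,v,k)$. There are two phases.

1. *Branching phase.* Let $H$ be the set of stages of this phase so far, including the current one. Return all one-bit extensions $\sigma$ of input strings such that
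$$\{t\in H:\sigma(t)=1\}\in\mathcal F_\gamma^m.$$
   By $(*)$ and closure under subsets, there is exactly one such string for each subset of $H$ that lies in $\mathcal F_\gamma^m$.

   As soon as $H$ includes a $c$-block, choose the first such block $B$. At that call return only the $2^{|B|}$ strings corresponding to subsets of $B$, and end the phase. Call these strings *spines*. We follow them from call to call using $(*)$.

2. *Guessing phase.* This phase never ends. At its $j$-th call ($j=0,1,\dots$), extend each spine by 0. Call every previously created child on the input strings that extend its *base string*, defined below. Return the extended spines and the children's outputs.

   In addition, suppose $j$ is a transcript for $(E\cup B,\delta)$, with output $c'=(E\cup B,\delta,m',v',k')$. List $E\cup B$ as $x_0<x_1<\cdots$ and put
$$S=\{x_n\in B:v'(n)\downarrow=0\}.\tag{3}$$
   Also return the extension by 1 of the input spine corresponding to $S$, and create a child with that extension as its base string. Append to the child's lists the commitment $c'$ and the claim "$j$ is correct for $D_\alpha$".

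This completes the construction. No strategy calls a child during its own first call, so a strategy of depth $d$ is not called before stage $d$. Each call makes finitely many calls to children. Hence every stage terminates. The construction is computable, and the sets $D_\alpha$ are uniformly computable.

Call $\alpha$ *persistent* if $D_\alpha$ is infinite. For persistent $\alpha$, put
$$P_\alpha=\{Y:Y\restriction s\in I_{\alpha,s}\text{ for all }s\in D_\alpha\}.$$
Every input string extends a member of each earlier input. So $P_\alpha$ is a nonempty $\Pi^0_1$ class, and it suffices to check its defining condition for infinitely many $s\in D_\alpha$. In particular, $P_\beta\subseteq P_\alpha$ whenever $\beta$ is a persistent child of $\alpha$.

### 5.4. The real $X$

Call $\alpha$ *good* if it is persistent, all its claims are true, and $D_\alpha$ is rich for all its commitments. The root is good, because all sufficiently large singletons are $c_0$-blocks.

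**Lemma 5.3.** A good strategy $\alpha$ has exactly one persistent child $\beta$ whose claims are all true, and $\beta$ is good. If $\alpha$ is a totality strategy for $e$, then $\Phi_e^Y$ is total either for all $Y\in P_\beta$ or for none.

*Proof.* The checking phase of $\alpha$ ends because its claims are true.

Let $\alpha$ be a totality strategy. Every passing phase ends, by richness. There are two cases.

- *Every search phase ends.* Then the main child $\beta$ is the only persistent child. Each passing phase supplies a new block for every commitment, so $D_\beta$ is rich for all of them. Completing round $n$ ensures that $\Phi_e^Y(n)\downarrow$ for all $Y\in P_\alpha$.
- *The search phase of round $n$ never ends.* Then its last helper $\beta$ is the only persistent child. The set $D_\beta$ is cofinite in $D_\alpha$, so richness is preserved. For $Y\in P_\beta$ we have $\Phi_e^Y(n)\uparrow$, since otherwise this helper would be abandoned.

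Now let $\alpha$ be an extension strategy. Its branching phase ends, by richness. Each child is called at all but finitely many stages of $D_\alpha$. Exactly one child has a true new claim, and its new commitment is $c(D_\alpha,E\cup B,\delta)$. That child is good by Lemma 5.2. ∎

Starting at the root, Lemma 5.3 gives a sequence $\alpha_0,\alpha_1,\dots$ of good strategies, the *true path*. The classes $P_{\alpha_d}$ are nonempty and nested. All members of $P_{\alpha_d}$ extend the first input of $\alpha_d$, which has length at least $d$. So the intersection of these classes is a single real, which we call $X=X_T$.

Persistence and the truth of a claim are $\Pi^0_2$ properties. Hence $\emptyset''$ computes the true path and $X$, uniformly in $T$.

If $\Phi_e^X$ is total, then $\Phi_e$ is total on $P_{\alpha_{2e+1}}$ by Lemma 5.3. Compactness gives a computable majorant of $\Phi_e^X$. So $X$ is hyperimmune-free.

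By Lemma 2.2, it remains to show that $X$ is NCR exactly when $T$ is well-founded.

### 5.5. The well-founded case

Assume $T$ is well-founded. For persistent $\alpha$, let $N_\alpha$ be the set of members of $P_\alpha$ that belong to $P_\beta$ for no persistent child $\beta$. We check that $N_\alpha$ is countable, whether or not $\alpha$ is good.

If the checking phase never ends, $P_\alpha$ is a singleton. Otherwise one of four cases holds.

- *$\alpha$ is a totality strategy whose main child $\beta$ is persistent.* Then $I_{\alpha,s}=I_{\beta,s}$ for $s\in D_\beta$, so $P_\alpha=P_\beta$.
- *$\alpha$ is a totality strategy whose main child is not persistent.* Then the treatment of some $\lambda_i$ never ends, and its helper is persistent. The set $N_\alpha$ has one member for each of the other strings $\lambda_j$.
- *$\alpha$ is an extension strategy whose branching phase never ends.* Let $H$ be the set of all stages of that phase. By $(*)$, a member $Y$ of $P_\alpha$ is determined by $Y\cap H$. All finite subsets of $Y\cap H$ lie in $\mathcal F_\gamma^m$, so $Y\cap H$ is finite by Lemma 5.1. Thus $P_\alpha$ is countable.
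- *$\alpha$ is an extension strategy that reaches its guessing phase.* Then $N_\alpha$ has one member for each spine.

Now suppose $Y\in P_{\alpha_0}$ lies in none of the countably many sets $N_\alpha$. Then there is an infinite path of persistent strategies, starting at the root, whose classes all contain $Y$. Each of these strategies completes its checking phase. Claims are inherited, so every claim on this path passes the check for arbitrarily large $d$ and is therefore true. By Lemma 5.3 this path is the true path, and $Y=X$.

Hence $P_{\alpha_0}$ is countable, and $X$ is NCR by (K1).

### 5.6. The ill-founded case

Let $\gamma_0=\langle\rangle,\gamma_1,\gamma_2,\dots$ be the successive nodes of an infinite path through $T$. Starting with $c_0$, we choose commitments $c_i=(E_i,\gamma_i,m_i,v_i,k_i)$ that occur on the true path.

Once $c_i$ occurs, it keeps its position in all later lists on the true path. So there are arbitrarily deep extension strategies for $(c_i,\gamma_{i+1})$ on that path. Choose one, $\beta_i$, deeper than those chosen before. It finds a $c_i$-block $B_i\subseteq D_{\beta_i}$. Put $E_{i+1}=E_i\cup B_i$. The child of $\beta_i$ on the true path appends the commitment
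$$c_{i+1}=c(D_{\beta_i},E_{i+1},\gamma_{i+1}).$$

We have $B_0<B_1<\cdots$ and $D_{\beta_0}\supseteq D_{\beta_1}\supseteq\cdots$. Let $G=\bigcup_iB_i$, with increasing enumeration $g$.

For $i\le j$ put $C_{i,j}=B_{i+1}\cup\dots\cup B_j$. We claim that
$$C_{i,j}\in\mathcal F_{\gamma_i}.\tag{4}$$
Use downward induction on $i$. For $i=j$ the set is empty. If $C_{i+1,j}\in\mathcal F_{\gamma_{i+1}}$, then
$$C_{i,j}=B_{i+1}\cup C_{i+1,j}\in\mathcal F_{\gamma_{i+1}}^{m_{i+1}+1}.$$
The minimum of this set is at least $k_{i+1}$, which exceeds both $m_{i+1}$ and $\#\gamma_{i+1}$. So it belongs to $\mathcal F_{\gamma_i}$, which proves (4).

To prove (2), suppose $\Phi_n^G(n)=a\in\{0,1\}$, and take $i$ with $g(n)\in B_i$. Then $n<|E_{i+1}|$, and for all large $j$,
$$\pi(E_{i+1},B_{i+1}\cup C_{i+1,j})(n)=a.$$
The set $B_{i+1}\cup C_{i+1,j}$ is included in $D_{\beta_i}$, which is stable for $c_{i+1}$. Together with (4), this gives $v_{i+1}(n)=a$. The real $X$ extends the base string of the child of $\beta_i$ on the true path. By (3), $X(g(n))=1-a$. This proves (2).

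We finish with the recursion theorem argument of [KMS]. Put $Y(n)=X(g(n))$. For each program $p$, compute an index $e(p)$ such that $\Phi^G_{e(p)}(e(p))$ is bit number $e(p)$ of the output of $p$ on the universal machine with oracle $G$, if that bit exists.

By (2), $p$ cannot output an initial segment of $Y$ of length greater than $e(p)$. Hence $Y$ is $G$-complex, with witness $w(n)=1+\max\{e(p):|p|\le n\}$. By Lemma 2.1(a), $X$ is $G$-complex, so $X$ is not NCR. This proves Theorem 4. ∎

### 5.7. Proof of Corollary 5

(a) NCR is $\Pi^1_1$, and quantifying over the members of a degree requires only number quantifiers. So all three index sets are $\Pi^1_1$. Theorem 4 reduces well-foundedness of computable trees, which is $\Pi^1_1$-complete, to each of them.

(b) If $\mathrm{NCR}\cap\Delta^0_n$ were $\Delta^1_1$ for some $n\ge3$, the first index set in (a) would be $\Delta^1_1$.

(c) By the definition of a $\Pi^1_1$-norm, the set $\{X\in\mathrm{NCR}:\varphi(X)\le\varphi(Y)\}$ is $\Delta^1_1(Y)$. It is therefore $\Delta^1_1$, because $Y$ is hyperarithmetic [RS]. If it contained $X_T$ for every well-founded $T$, then well-foundedness of computable trees would be $\Delta^1_1$. ∎
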